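\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}

\title[The Ramsey property and mad families]{A two-point proof that the Ramsey property excludes mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a one-paragraph proof of the theorem of Schrittesser and T\"ornquist that no infinite maximal almost disjoint (mad) family exists if all sets have the Ramsey property. We use a coloring due to He, Luo and Zhang, and show that its value can be switched by adding two points to a set. This removes the recursive construction from their argument. The same observation gives the choice-free form of the theorem from a single coloring, and shows that invariance under finite changes can take the place of homogeneity.
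\end{abstract}

\maketitle

\section{Introduction}

In \emph{Happy families} \cite{mathias}, Mathias used infinite dimensional Ramsey theory to show that an infinite mad family cannot be analytic. He asked whether the Ramsey property for all sets rules out such families altogether. The answer is now known to be yes, and the purpose of this note is to give a simpler proof.

Here are the notions involved. Write $[X]^\infty$ for the collection of infinite subsets of $X\subseteq\N$. A family $\mathcal A\subseteq[\N]^\infty$ is \emph{almost disjoint} if distinct members have finite intersection. It is \emph{mad} if, in addition, every infinite subset of $\N$ has infinite intersection with some member. A set $H\in[\N]^\infty$ is \emph{homogeneous} for $S\subseteq[\N]^\infty$ if $[H]^\infty$ is contained in $S$ or disjoint from $S$, and $S$ has the \emph{Ramsey property} if such an $H$ exists.

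T\"ornquist \cite{tornquist} proved that Solovay's model has no infinite mad families, and Neeman and Norwood \cite{neeman-norwood} reached the same conclusion from $\mathrm{AD}^+$. Schrittesser and T\"ornquist \cite{schrittesser-tornquist} then answered Mathias' question, assuming Dependent Choice (DC) and a uniformization principle, R-Unif. He, Luo and Zhang \cite{hlz-mathias,hlz-pathological} found a much shorter argument which does not need R-Unif; it is the simplest earlier proof that we know of. We too prove the theorem without R-Unif.

\begin{theorem}\label{t.main}
(ZF+DC) If every subset of $[\N]^\infty$ has the Ramsey property, then every mad family is finite.
\end{theorem}

DC serves only to provide a sequence of distinct members of the family. It is shown in \cite{hlz-mathias} that even this can be avoided, and Theorem \ref{t.zf} gives a simpler proof of that result as well.

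\medskip

We now explain what is borrowed and what is new. Given distinct members $A_0,A_1,\ldots$ of a mad family $\mathcal A$, Schrittesser and T\"ornquist read two consecutive elements $m<n$ of a set $x$ as a code for the $n$th element of $A_m$, so that $x$ codes a set $\tilde x$. He, Luo and Zhang use only non-overlapping pairs, and consider the set $S$ of those $x$ for which $\tilde x$ lies inside a single $A\in\mathcal A$. They prove two density statements \cite[Claims 3.2 and 3.3]{hlz-pathological}. The first says that one can get into $S$ by discarding pairs. We take the coding, the set $S$ and this step from them. The second is used to get out of $S$. Having made the $A_m$ disjoint and observed that $A$ is none of them, they build a set by recursion, four elements at a time, so that the points it codes fall alternately outside and inside $A$.

Our point is that the second statement, and the preparation for it, can be dropped. If $\tilde y\subseteq A$, then $\tilde y$ already determines $A$, so \emph{one} coded point outside $A$ is enough to leave $S$. Such a point is obtained by putting one pair in front of $y$. No recursion remains, the $A_m$ are used as given, and $A$ is compared with just one of them. Moreover, the two sets which contradict homogeneity now differ in only two elements. Thus invariance under finite changes, the theme of \cite{schrittesser-tornquist}, turns out to be all that is needed from the Ramsey property.

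\section{Notation and background definitions}

\subsection{Pairs}
We let $\N=\{0,1,2,\ldots\}$. For $x\in[\N]^\infty$, let $x(0)<x(1)<\cdots$ list the elements of $x$; note that $x(n)\geq n$. The \emph{pairs of $x$} are
$$
(x(0),x(1)),\quad (x(2),x(3)),\quad (x(4),x(5)),\quad\ldots
$$
By the \emph{union} of a collection of pairs we mean the set of their entries. If $y$ is the union of infinitely many pairs of $x$, then these are exactly the pairs of $y$.

\subsection{Finite changes}
The following is needed only in Section \ref{s.further}.

\begin{definition}
Write $x\mathrel{E_0}y$ if $x\triangle y$ is finite. A set $S\subseteq[\N]^\infty$ is \emph{$E_0$-invariant on $[H]^\infty$} if $x\in S\iff y\in S$ for all $x,y\in[H]^\infty$ with $x\mathrel{E_0}y$.
\end{definition}

This certainly holds when $H$ is homogeneous for $S$.

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Let $\mathcal A$ be an infinite almost disjoint family, and use DC to fix distinct $A_0,A_1,\ldots\in\mathcal A$. For $x\in[\N]^\infty$ put
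$$
\tilde x=\{A_i(j): (i,j)\text{ is a pair of }x\}.
$$
This set is infinite, because $A_i(j)\geq j$. Let $H$ be homogeneous for
$$
S=\{x\in[\N]^\infty:(\exists A\in\mathcal A)\ \tilde x\subseteq A\}.
$$
The following claim shows that $\mathcal A$ is not mad, and so proves the theorem.

\medskip

\noindent{\bf Main Claim.} $\tilde H\cap A$ is finite for every $A\in\mathcal A$.

\begin{proof}
Suppose $\tilde H\cap A$ is infinite. Pick $m\in H$ with $A_m\neq A$. As $A_m\cap A$ is finite, there is $n>m$ in $H$ with $A_m(n)\notin A$. Infinitely many pairs $(i,j)$ of $H$ satisfy $i>n$ and $A_i(j)\in A$; let $y$ be their union, and let $z=\{m,n\}\cup y$. Then
$$
\tilde y\subseteq A\qquad\text{and}\qquad\tilde z=\{A_m(n)\}\cup\tilde y.
$$
So $y\in S$. But $z\notin S$, since $A$ is the only member of $\mathcal A$ containing the infinite set $\tilde y$, and $A_m(n)\notin A$. As $y,z\in[H]^\infty$, this contradicts homogeneity.
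\end{proof}

\section{Corollaries and further results}\label{s.further}

The proof applies the Ramsey property to a single set, so it also gives the known level-by-level form of the theorem.

\begin{corollary}[\cite{hlz-mathias,hlz-pathological}]
(ZF+DC) Let $k\geq1$. If all $\boldsymbol\Sigma^1_k$ sets have the Ramsey property, then no infinite mad family is $\boldsymbol\Sigma^1_k$.
\end{corollary}

\begin{proof}
The relation $\tilde x\subseteq A$ is closed in $(x,A)$, since each pair of $x$ imposes a clopen condition. Hence $S$ is $\boldsymbol\Sigma^1_k$ whenever $\mathcal A$ is.
\end{proof}

Analytic sets have the Ramsey property \cite{silver}, so the case $k=1$ is Mathias' theorem on analytic families.

\medskip

We finish by removing DC. In \cite{hlz-mathias} this is done by treating Dedekind-finite families as a separate case, with a second coloring. That coloring rests on an iteration by which a set $x$ selects members of $\mathcal A$, and it records whether the iteration lasts for more than $\min x$ steps. We borrow both the iteration and this test. With the two-point argument, one coloring then handles all families at once. The hypothesis below follows from the Ramsey property for all sets; we do not know whether it is strictly weaker.

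\begin{theorem}\label{t.zf}
(ZF) Suppose that every subset of $[\N]^\infty$ is $E_0$-invariant on $[H]^\infty$ for some $H\in[\N]^\infty$. Then every mad family is finite.
\end{theorem}

\begin{proof}
Suppose $\mathcal A$ is an infinite mad family. For $X\in[\N]^\infty$ there is at most one $A\in\mathcal A$ with $X\setminus A$ finite. Call it $a(X)$, and let $a(X)=\emptyset$ if there is none. For $x\in[\N]^\infty$ define, by recursion on $m$,
$$
C^x_m=\N\setminus\bigcup_{i<m}A^x_i,\qquad A^x_m=a\big(\{C^x_m(n):n\in x\}\big).
$$
Each $C^x_m$ is infinite, as it almost contains any member of $\mathcal A$ other than the $A^x_i$ with $i<m$. We need three properties.
\begin{enumerate}
\item If $x\mathrel{E_0}y$, then $A^x_m=A^y_m$ and $C^x_m=C^y_m$ for all $m$.
\item If $A^x_m\neq\emptyset$ and $y\in[x]^\infty$, then $A^y_i=A^x_i\neq\emptyset$ for all $i\leq m$.
\item For all $x$ and $m$ there is $y\in[x]^\infty$ with $A^y_m\neq\emptyset$.
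\end{enumerate}
Property (1) is immediate by induction. So is (2), once we note that the recursion stays constant after reaching $A^x_i=\emptyset$. For (3), we may assume inductively that $A^x_i\neq\emptyset$ for all $i<m$. By maximality there is $A\in\mathcal A$ such that $y=\{n\in x:C^x_m(n)\in A\}$ is infinite. Then $C^y_m=C^x_m$ by (2), so $A^y_m=A$.

Now let $\bar x$ be the infinite set $\{C^x_i(j):(i,j)\text{ is a pair of }x\}$, and put
$$
S'=\{x\in[\N]^\infty: A^x_{\min x}=\emptyset\ \text{ or }\ (\exists A\in\mathcal A)\ \bar x\subseteq A\}.
$$
Fix $H$ such that $S'$ is $E_0$-invariant on $[H]^\infty$, and let $m=\min H$.

\medskip

\noindent{\bf Claim.} If $y\in[H]^\infty$ and $A^y_m\neq\emptyset$, then $y\notin S'$.

\medskip

{\it Proof.} For $i>m$ the set $C^y_i$ is disjoint from $A^y_m$, so $\bar y\cap A^y_m$ is finite. Hence $a(\bar y)\neq A^y_m$, and so $a(\bar y)\cap A^y_m$ is finite. Since $C^y_m(n)\in A^y_m$ for all but finitely many $n\in y$, there is $n>m$ in $y$ with $C^y_m(n)\notin a(\bar y)$. Let $z$ be the union of $(m,n)$ and the pairs $(i,j)$ of $y$ with $i>n$. Then $z\in[H]^\infty$ and $z\mathrel{E_0}y$. By (1),
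$$
A^z_{\min z}\neq\emptyset,\qquad \bar z\mathrel{E_0}\bar y,\qquad C^y_m(n)\in\bar z.
$$
A member of $\mathcal A$ containing $\bar z$ would have to be $a(\bar y)$, which omits $C^y_m(n)$. Thus $z\notin S'$, and $y\notin S'$ by invariance.\hfill{\tiny Claim.}$\dashv$

\medskip

By (3), take $w\in[H]^\infty$ with $A^w_m\neq\emptyset$. By (2) and the Claim, $[w]^\infty\cap S'=\emptyset$. Applying this to the final segments of $w$ and using (1), we get $A^w_i\neq\emptyset$ for all $i\in w$. By (2), therefore, $C^y_i=C^w_i$ for all $y\in[w]^\infty$ and $i\in\N$. Finally, take $A\in\mathcal A$ with $\bar w\cap A$ infinite, and let $y$ be the union of the pairs $(i,j)$ of $w$ with $C^w_i(j)\in A$. Then $\bar y\subseteq A$, so $y\in[w]^\infty\cap S'$, a contradiction.
\end{proof}

\end{document}
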